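\documentclass[a4paper]{scrarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[section]
\DeclareMathOperator{\tww}{\mathbf{tww}}

\title{Hardness of twin-width at width two and on bounded-treewidth graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graphs of twin-width at most $1$ can be recognised in polynomial time, while recognising graphs of twin-width at most $4$ is NP-complete. We settle the two cases in between, and show that bounding the treewidth does not make twin-width tractable. Deciding whether $\tww(G)\le d$ is NP-complete:
\begin{itemize}
\item for every fixed $d\ge 2$,
\item for every fixed $d\ge 4$, even if the pathwidth of $G$ is bounded by a constant.
\end{itemize}
Both reductions force a contraction sequence to build a long ring of parts with little or no red degree to spare. The remaining vertices can join this ring in a legal order only if a given formula is satisfiable.
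\end{abstract}

\section{Introduction}

Twin-width, defined by Bonnet, Kim, Thomass\'e, and Watrigant \cite{tww1}, is bounded on many classic graph classes, and for some of them the right bound is nearly known. Jacob and Pilipczuk \cite{JP} gave explicit bounds for graphs of bounded treewidth and for planar graphs. Their exponential dependence on treewidth is necessary \cite{BD}, and the planar bound has been lowered to $8$ \cite{HJ}, against a lower bound of $7$ \cite{KL}. One motivation given in \cite{JP} for such bounds is the difficulty of finding a good contraction sequence for an individual graph. We study where this difficulty begins.

Twin-width at most $1$ can be tested in polynomial time \cite{kernels}, and even in linear time \cite{one}. Berg\'e, Bonnet, and D\'epr\'es \cite{BBD} proved that testing twin-width at most $4$ is NP-complete, and asked about the values $2$ and $3$. Graphs of twin-width at most $2$ are very structured. They have bounded treewidth if they exclude a biclique as a subgraph \cite{sparse}, and Bonnet and Chang \cite{BC} recently showed that they always have bounded mim-width. We prove that recognising them is nevertheless NP-complete. The same reduction works for every $d\ge2$ (Theorem~\ref{thm:two}), so the complexity of recognition is now known for every fixed width.

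Another line of work restricts the input graph. Twin-width can be approximated in FPT time when parameterised by the feedback edge number \cite{BGR} or by treedepth \cite{GR}, and computed exactly when parameterised by vertex integrity \cite{GR}. To our knowledge, the exact problem was open on graphs of bounded treewidth. We show that it is NP-complete already for bounded pathwidth and any fixed $d\ge4$ (Theorem~\ref{thm:pw}). Unless $\mathrm{P}=\mathrm{NP}$, there is thus no XP algorithm parameterised by treewidth or by clique-width.

Our first construction is based on a cycle of half-graphs, a familiar source of graphs of small twin-width (see \cite{kernels}). The second borrows two ideas from \cite{BBD}: zipping a path onto a red graph, and using gadgets, there called fences, to keep vertex sets apart. It simulates processes that share locks, a classic source of hard problems \cite{Gold}. The only hardness results we use are those for \textsc{Sat} and its monotone variant \cite{GJ}.

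\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$. Two disjoint vertex sets of a graph $G$ are \emph{homogeneous} if all or none of the possible edges between them are present. Two parts of a partition of $V(G)$ are \emph{red neighbours} if they are not homogeneous, and the \emph{red degree} of a part is its number of red neighbours.

A \emph{partial $d$-sequence} is a sequence of partitions of $V(G)$ that starts with the singletons, contracts two parts into one at each step, and keeps all red degrees at most $d$. We call the indices of the sequence \emph{times}. It is a \emph{$d$-sequence} if it ends with one part, and $\tww(G)$ is the least $d$ for which a $d$-sequence exists. Such a sequence can be checked in polynomial time, so our problems are in NP.

A vertex \emph{distinguishes} two other vertices if it is adjacent to exactly one of them. It distinguishes a set if it distinguishes two of its elements. We use two facts throughout. A vertex that distinguishes a part lies in that part or in one of its red neighbours. Restricting a partial $d$-sequence to a vertex subset, and deleting repetitions, gives a partial $d$-sequence of the induced subgraph.

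A \emph{path decomposition} is a sequence of vertex sets, called bags, such that every edge lies in a bag and the bags containing any vertex form a nonempty interval. The \emph{pathwidth} is the least $w$ for which there is one with bags of size at most $w+1$. It is an upper bound on the treewidth.

\section{Recognising graphs of small twin-width}

\begin{theorem}\label{thm:two}
For every fixed $d\ge2$, deciding whether a graph has twin-width at most $d$ is NP-complete.
\end{theorem}

We build a graph whose vertices are arranged in a cycle of columns, so that every $d$-sequence has to form one large part per column. A few vertices can join either of two columns, and these choices encode an assignment.

Let $\varphi$ be a CNF formula with no empty clause. By adding the clauses $x\vee\neg x$, we may assume that every literal occurs. We introduce a \emph{switch} $A_\lambda$ for each literal $\lambda$, and switches $B_o,C_o$ for each occurrence $o$ of a literal in a clause. They are grouped into the \emph{pairs} $\{A_x,A_{\neg x}\}$ and $\{B_o,C_o\}$. The \emph{constraints} are the sets $\{A_\lambda,B_o\}$, where $o$ is an occurrence of $\lambda$, and, for each clause, the set of switches $C_o$ of its occurrences.

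A setting of the switches to \emph{on} or \emph{off} is \emph{valid} if each pair has at most one switch on and each constraint has at least one. In a valid setting, if $C_o$ is on then so is the corresponding $A_\lambda$, so $\varphi$ is satisfiable. Conversely, given a satisfying assignment, switch on $A_\lambda$ and the $C_o$ for true literals, and the $B_o$ for false literals. This is a valid setting with exactly one switch on in each pair.

\paragraph{Columns.}
We arrange $N$ columns in a cycle, twelve consecutive ones for each pair of switches. When discussing one pair, we number its columns $1,\dots,12$ from left to right. Its first switch occupies columns $1$ to $4$, and its second switch columns $5$ to $8$. Columns $2$ and $4$ are \emph{partners}, as are columns $6$ and $8$. Column $12$ is a \emph{threshold} column. We set
\[
q=2^{d-1},\qquad L=7q(d+3)^8,\qquad D=2N+2L,\qquad M=3\bigl(N+2L(d+3)\bigr).
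\]

\paragraph{Seeds.}
Each pair has $21$ vertices called \emph{seeds}. Those of column $c$ form the set $K_c$:
\[
\begin{array}{lll}
K_2=\{\ell_2\}, & K_3=\{\ell_3,p_3\}, & K_4=\{\ell_4,a_4,b_4\},\\
K_5=\{g_5,\ell_5,p_5\}, & K_6=\{g_6,\ell_6,r_6\}, & K_7=\{g_7,r_7,p_7\},\\
K_8=\{r_8,a_8,b_8\}, & K_9=\{r_9,p_9\}, & K_{10}=\{r_{10}\}.
\end{array}
\]
The edges between seeds of consecutive columns are as follows.
\[
\begin{array}{c|c|c}
\text{neighbours on the left}&\text{seed}&\text{neighbours on the right}\\\hline
 &\ell_2&p_3\\\hline
\ell_3,p_3&\ell_4&g_5,p_5\\
 &a_4&p_5\\
p_3&b_4& \\\hline
p_5&g_6&p_7\\
g_5,\ell_5,p_5&\ell_6&p_7\\
p_5&r_6&g_7,r_7,p_7\\\hline
g_7,p_7&r_8&r_9,p_9\\
 &a_8&p_9\\
p_7&b_8& \\\hline
p_9&r_{10}&
\end{array}
\]
The table is invariant under the \emph{reflection} that maps column $c$ to $12-c$, exchanges $\ell$ with $r$, and exchanges $a$ with $b$.

\paragraph{Laps.}
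A \emph{full lap} is a sequence of $N$ new vertices, one in each column, from the first column to the $N$th. A \emph{lap for a constraint $S$ starting at $s\in S$} begins in the last column of $s$ and goes once round the cycle to the right. It has one new vertex in each column, except in the two middle columns of each switch of $S$. We list the following laps, and number them $1,2,\dots$ in this order.
\begin{enumerate}
\item First come $D$ full laps.
\item For each literal $\lambda$, order its occurrences $o_1,\dots,o_k$ so that $B_{o_1},\dots,B_{o_k}$ are met in this order when going right from $A_\lambda$. For $j=1,\dots,k$, add a lap for $\{A_\lambda,B_{o_j}\}$ starting at $A_\lambda$.
\item For each clause, add a lap for its constraint, starting at any of its switches.
\item Last come $M$ full laps, called the \emph{upper} laps.
\end{enumerate}
The laps of items 2 and 3 are the \emph{main} laps. We order all column vertices by putting the seeds first and then following the list.

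The \emph{entry} of a switch $s$ is the vertex of its first column in the last lap whose constraint contains $s$. Its \emph{exit} is the vertex of its last column in the first such lap. Each lap vertex has a left bit and a right bit. The \emph{standard} value of a bit is $0$ in odd columns and $1$ in even columns. All bits are standard, except that an entry has right bit $1$ and an exit has left bit $0$.

\paragraph{The graph $G$.}
Besides those of the table, $G$ has the following edges.
\begin{itemize}
\item A lap vertex with left bit $1$ is adjacent to all earlier vertices of the column on its left, and likewise on the right.
\item In a threshold column, each vertex of an even lap is adjacent to all earlier vertices of that column. Every other column is a clique.
\item Partner columns are complete to each other.
\end{itemize}
Finally, each column has $d-2$ \emph{ballast} vertices, which lie outside all columns. The $j$th one is adjacent to the seeds of that column named $\ell$ or $r$, and to its vertices in the laps $t$ with $\lfloor t/2^{j-1}\rfloor$ odd. For $d=2$ there is no ballast. The graph $G$ is constructed in polynomial time.

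Consecutive columns have opposite standard bits, which gives the following.
\begin{itemize}
\item[$(*)$] Let $x,w,x'$ be lap vertices in this order, with $x,x'$ in one column next to that of $w$. If the bits of $w$ and $x'$ towards each other are standard, then $w$ distinguishes $x$ and $x'$.
\end{itemize}

\begin{claim}\label{cl:yes}
If $\varphi$ is satisfiable, then $\tww(G)\le d$.
\end{claim}

\begin{proof}
Take a valid setting with exactly one switch on in each pair. For each switch that is off, occupying columns $c,\dots,c+3$, move the seed $b_{c+3}$ to the partner column $c+1$. Its only neighbour outside these two columns is $p_{c+2}$, so non-consecutive columns remain homogeneous.

Call an order of the column vertices \emph{good} if, for each column, every vertex is homogeneous to its set of predecessors in that column. We construct a good order in three steps.

First we reorder the main laps so that each switch that is off has its entry before its exit. We rotate the lap of each clause so that it starts at a switch that is on. If $A_\lambda$ is on, we keep the laps of $\lambda$ unchanged. Otherwise all the $B_{o_j}$ are on. We then write the $j$th lap as $\alpha_j\beta_j$, where $\alpha_j$ ends with the entry of $B_{o_j}$, and use the order $\beta_1\cdots\beta_k\alpha_1\cdots\alpha_k$. For $j\le j'$, no column met by $\alpha_j$ is equal or next to one met by $\beta_{j'}$. Hence all these changes preserve the relative order of vertices in equal or consecutive columns.

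Next we place seeds before all laps. For a pair whose first switch is on, we use the order
\[
p_3,\ p_5,\ a_4,\ b_4,\ g_6,\ g_7,\ r_{10},\ r_9,\ r_8,\ r_7,\ r_6,\ g_5,\ \ell_2,\ \ell_3,\ \ell_4,\ \ell_5,\ \ell_6.
\]
Up to $r_7$, each seed has at most one predecessor in each neighbouring column. The same holds for $\ell_2$, and for $r_6$ on its left. The seed $r_6$ is complete to its predecessors on the right, and $\ell_4$ to those on both sides. The seeds $g_5,\ell_3,\ell_5$ are anticomplete to their predecessors on both sides. Finally, $\ell_6$ is complete to those on the left and anticomplete to those on the right. If the second switch is on, we use the reflected order.

Last, for a switch in columns $c,\dots,c+3$ that is off, we insert $b_{c+3},p_{c+2},a_{c+3},p_{c+4}$ immediately after its entry. The seeds $b_{c+3}$ and $a_{c+3}$ have no earlier neighbour in a neighbouring column. The only non-neighbours of $p_{c+2}$ in the neighbouring columns are $a_{c+3}$ and the exit, and both come later. The seed $p_{c+4}$ is complete to both neighbouring columns.

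Each lap vertex still sees its predecessors in a neighbouring column as prescribed by its bit. This includes a moved seed, because the only lap vertex with bit $1$ towards column $c+1$ is the entry, which precedes that seed. The condition within each column is clear, so the order is good.

Now add the vertices, in this order, to one growing part per column. The part of a column can have as red neighbours only the parts of the two neighbouring columns and its own ballast, and there are no other red edges. So this is a partial $d$-sequence.

Then contract the ballast of each column into one part. Add this part to that column if it has no partner, and to the column between the two partners otherwise. No red edge appears outside the cycle of columns. In each pair, contract column $2$ with $3$ and then with $4$, and column $6$ with $7$ and then with $8$. All remaining edges run along a cycle of parts, which we contract with red degree at most $2$.
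\end{proof}

For the converse, fix a $d$-sequence of $G$. A partition is \emph{pure} if each ballast vertex is a singleton, and each other part lies in one column or in two partner columns. Let $\theta$ be the time just before the first impure partition. The vertex of column $c$ in lap $N$ is its \emph{anchor}. The part containing the anchor is the \emph{hub} $H_c$.

\begin{claim}\label{cl:hubs}
Suppose that at some time up to $\theta$, the vertices of some column in $L$ consecutive full laps, ending with lap $t\ge D$, lie in at most $d+1$ parts. Then at this time the hubs are distinct, and for each column $c$:
\begin{enumerate}
\item $H_c$ contains the vertices of column $c$ in all full laps from $N$ to $t-L-N$;
\item the red neighbours of $H_c$ are exactly $H_{c-1}$, $H_{c+1}$ and the ballast vertices of column $c$.
\end{enumerate}
\end{claim}

\begin{proof}
We first work within the $L$ given laps. Suppose that a column is covered by $k$ parts. The vertices of a neighbouring column alternate with its vertices. By $(*)$, all but $k+1$ of them distinguish one of these parts, so the neighbouring column is covered by at most $k(d+1)+k+1\le k(d+3)$ parts. If $z$ is a nearest threshold column, each of the columns $z-1,z,z+1$ is therefore covered by at most $(d+3)^8$ parts.

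Mark the first and last lap in which each of these parts occurs. By the choice of $L$, there is an interval $J$ of $q$ unmarked laps. Let $n_c$ be the number of parts meeting column $c$ within $J$, and let $c\in\{z-1,z,z+1\}$. Each of these $n_c$ parts extends beyond $J$ in both directions. By $(*)$ and purity, it has $n_{c-1}+n_{c+1}$ red neighbours meeting the neighbouring columns within $J$. Moreover, all $2^{d-2}$ neighbourhoods in the ballast of column $c$ occur within $J$. So one of the $n_c$ parts is distinguished by at least $d-2-\log_2n_c$ ballast vertices, and
\[
n_{c-1}+n_{c+1}\le 2+\log_2 n_c\le 1+n_c .
\]
For $c=z\pm1$ this gives $n_{z\pm1}\ge n_z$. For $c=z$ it then gives $n_z=1$.

The part containing column $z$ within $J$ has $d$ red neighbours outside column $z$, and so none inside. Every vertex of column $z$ before $J$ distinguishes it, because $J$ has laps of both parities. Hence this part contains column $z$ in all laps from $1$ to $t-L$.

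We now show by induction on $i=0,\dots,N-1$ that the vertices of column $z+i$ in the full laps from $1+i$ to $t-L-i$ lie in one part. This range includes laps $N$ to $N+L$, so that part is the hub, and all ballast vertices of its column distinguish it.

Assume the statement for $c=z+i$. The vertices of columns $c\pm1$ in the full laps strictly inside the range distinguish $H_c$, so they lie in at most two parts. If $c-1$ and $c+1$ are not partners, purity gives one part for each column, as required. If they are partners, the vertices of column $c-1$ lie in $H_{c-1}$ by induction. This hub already has $d$ red neighbours, in its ballast and in columns $c-2$ and $c$. It contains no vertex of column $c+1$ from a lap after the first, as the vertex of column $c+2$ in lap $1$ would then distinguish it. So the vertices of column $c+1$ all lie in the other part.

This completes the induction, and also shows that partners have distinct hubs. The $d$ parts listed in item 2 are thus distinct red neighbours of $H_c$, and there can be no others.
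\end{proof}

We call a time \emph{tight} if it is at most $\theta$, the hubs are distinct, and item 2 holds for all columns. At a tight time we have the following rules.
\begin{itemize}
\item[(R1)] A column vertex that distinguishes $H_c$ lies in $H_{c-1}$, $H_c$ or $H_{c+1}$. By purity, that hub belongs to its own column or to the partner column.
\item[(R2)] A vertex of a main lap that lies in a hub lies in the hub of its own column.
\end{itemize}
For (R2), a main-lap vertex of column $2$ is adjacent to the anchor of column $1$, so its presence in $H_4$ would make $H_1$ and $H_4$ red neighbours. The same argument applies to columns $4,6,8$, with the anchors of columns $5,5,9$ respectively.

\begin{claim}\label{cl:theta}
The time $\theta$ is tight, and at this time every vertex of a main lap lies in the hub of its column.
\end{claim}

\begin{proof}
The part formed at time $\theta+1$ contains two vertices $w,w'$ that violate purity. We show that there are a column, an interval of at least $M/3-1$ upper laps, and a residue modulo $q$, such that all corresponding vertices distinguish $w$ and $w'$.

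Consider the upper laps with number divisible by $q$. A vertex of column $c$ is adjacent to the following columns in such a lap. Here $c^*$ is the partner of $c$, if there is one.
\[
\begin{array}{c|c|c}
&\text{earlier lap}&\text{later lap}\\\hline
c\text{ odd}&\{c\}&\{c-1,c,c+1\}\\
c\text{ even}&\{c-1,c+1,c^*\}\text{, and possibly }c&\{c,c^*\}
\end{array}
\]
Sets from different cells are different, as one sees by counting odd and even columns. Within a cell the set determines $c$, except for partners in the last cell.

The vertices $w,w'$ cut the upper laps not containing them into at most three intervals, and we take a longest one. If both are column vertices, the table shows that residue $0$ works. It also works if exactly one is ballast, since ballast has no neighbour in these laps. If both are ballast and $w$ is the $j$th of its column, we take that column and residue $2^{j-1}$.

At time $\theta$, these distinguishing vertices lie in at most $d+2$ parts. By the choice of $M$, we can pick $d+3$ of them that are $2L$ laps apart and at least $N$ laps after the first upper lap. Two of them, in laps $t_1<t_2$, share a part. The vertices of the next column in laps $t_1+1,\dots,t_1+L$ distinguish this part, so Claim~\ref{cl:hubs} applies with $t=t_1+L$.

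Thus $\theta$ is tight, and each hub contains the vertex of its column in the first upper lap. A vertex of a main lap has at least one standard bit, so it distinguishes a hub by $(*)$. Rules (R1) and (R2) conclude the proof.
\end{proof}

Consider a switch in columns $c,\dots,c+3$ at a tight time. The seed $p_{c+2}$ distinguishes the exit from the anchor of column $c+3$. The seed $b_{c+3}$ distinguishes $p_{c+2}$ from the anchor of column $c+2$. Applying (R1) twice gives a third rule.
\begin{itemize}
\item[(R3)] If the exit lies in $H_{c+3}$, then $p_{c+2}\in H_{c+2}$ and $b_{c+3}\in H_{c+1}\cup H_{c+3}$.
\end{itemize}
By Claim~\ref{cl:theta}, this applies at time $\theta$. We set the switch on if $b_{c+3}\in H_{c+3}$ at that time, and off otherwise.

\begin{claim}\label{cl:pair}
No pair has both switches on.
\end{claim}

\begin{proof}
Suppose that $b_4\in H_4$ and $b_8\in H_8$ at time $\theta$. We first show that $K_c\subseteq H_c$ for $2\le c\le10$. For $p_3$ and $p_7$ this is (R3). Each other seed of an odd column distinguishes $b_4$ or $b_8$ from the corresponding anchor, so (R1) applies. The remaining seeds of columns $4$ and $6$ distinguish $p_5$ from its anchor. Those of columns $8$ and $10$ distinguish $p_9$ from its anchor, and $\ell_2$ distinguishes the entry in column $1$ from its anchor. In each case, (R1) leaves only the hub of the seed's own column.

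Restrict the sequence to the seeds of this pair and the ballast of its columns. At time $\theta$, the parts are $K_2,\dots,K_{10}$ and the ballast singletons. Each of $K_3,\dots,K_9$ has red degree $d$. The last contraction leading to this partition formed some $K_c$, with $3\le c\le9$, from two halves. A neighbouring part of red degree $d$ must be homogeneous to one of the halves, as otherwise it had red degree $d+1$ before the contraction.

Both vertices of $K_3$ distinguish $K_4$, so $c\ne3$. By reflection, $c\ne9$. For $c=4,5,6$, the nonempty subsets of $K_c$ homogeneous to a neighbouring part are the following.
\[
\begin{array}{c|c|c}
c&\text{homogeneous to }K_{c-1}&\text{homogeneous to }K_{c+1}\\\hline
4&\{\ell_4\},\ \{a_4\}&\{b_4\}\\
5&\{\ell_5\}&\{p_5\}\\
6&\{\ell_6\}&\{r_6\}
\end{array}
\]
Both halves would have to be singletons, but $|K_c|=3$. The cases $c=7,8$ follow by reflection.
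\end{proof}

\begin{claim}\label{cl:constraint}
Every constraint has a switch that is on.
\end{claim}

\begin{proof}
Suppose that all switches of a constraint $S$ are off. Take the lap for $S$, and for each $s\in S$ replace its vertices in the first and last columns of $s$ by the entry and exit of $s$. Call the resulting set $W$.

Let $\tau$ be the first time at which some $w\in W$ lies in the hub of its column. We have $\tau\le\theta$ by Claim~\ref{cl:theta}. By $(*)$, this hub is distinguished by a neighbouring column in all laps from $N+1$ to $D$. So $\tau$ is tight by Claim~\ref{cl:hubs}. Only one part changes at time $\tau$, so by (R2) no other vertex of $W$ lies in a hub.

If $w$ is not an exit, then $W$ has an earlier vertex in the column on the left of $w$. By $(*)$, it distinguishes $w$ from its anchor, contradicting (R1). So $w$ is the exit of a switch of $S$, in columns $c,\dots,c+3$. Since this switch is off and hubs only grow, (R3) gives $b_{c+3}\in H_{c+1}$ at time $\tau$. The entry of the switch is adjacent to the anchor of column $c+1$ but not to $b_{c+3}$. It belongs to $W$, so this again contradicts (R1).
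\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
If $\tww(G)\le d$, Claims~\ref{cl:pair} and~\ref{cl:constraint} give a valid setting, so $\varphi$ is satisfiable. The converse is Claim~\ref{cl:yes}.
\end{proof}

\section{Computing twin-width on graphs of bounded treewidth}

\begin{theorem}\label{thm:pw}
For every fixed $d\ge4$, there is a constant $w$ such that deciding whether $\tww(G)\le d$ is NP-complete on graphs $G$ of pathwidth at most $w$.
\end{theorem}

Large half-graphs are no longer available, so information has to cross small separators through the timing of contractions. We start from a scheduling problem, simulate it in a coloured graph, and then enforce the colours with a gadget of constant size. The notation is independent of the previous section.

A \emph{counter system} has $N\ge4$ counters with values in $\{0,\dots,m\}$, indexed cyclically. For each $j$, it has a set $R_j$ of allowed value pairs for counters $j$ and $j+1$. We require $(0,0)\in R_j$, and $|s-s'|\le11$ for all $(s,s')\in R_j$. A \emph{run} starts with all counters at $0$ and increments one counter at a time, keeping all pairs allowed. We reduce from \textsc{Monotone Sat}, in which every clause has only positive or only negative literals. This problem is NP-complete \cite{GJ}.

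\begin{claim}\label{cl:counters}
From a monotone formula $\varphi$ one can compute in polynomial time a counter system, with $N$ and $m$ polynomially bounded, that has the following properties. If $\varphi$ is satisfiable, some run brings all counters to $m$. If some run brings one counter to $m$, then $\varphi$ is satisfiable.
\end{claim}

\begin{proof}
Let $\varphi$ have $n\ge2$ variables and $K$ clauses. The counters are $a_1,b_1,\dots,a_n,b_n$, and $m=10(K+2N)+6$. We require $1\le|a_i-b_i|\le2$, unless $a_i=b_i\in\{0,m\}$. We also require $|b_i-a_{i+1}|\le11$. For the $k$th clause, put $s=10k$. Let $\varepsilon_i=0$ if the clause involves $x_i$, and $\varepsilon_i=2$ otherwise. For all $i$, we require
\[
\begin{aligned}
a_{i+1}\ge s&\ \Longrightarrow\ b_i\ge s+\varepsilon_i&&\text{if the clause is positive,}\\
b_{i-1}\ge s&\ \Longrightarrow\ a_i\ge s+\varepsilon_i&&\text{if it is negative.}
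\end{aligned}
\]

Suppose that a run brings one counter to $m$. Then all counters exceed $10K$. Whichever of $a_i,b_i$ moves first stays ahead until both equal $m$. We set $x_i$ true if this is $b_i$. For a positive clause, let $a_{i+1}$ be the first of the $a$-counters to reach $s$. At that moment $s+\varepsilon_i\le b_i\le a_i+2\le s+1$. Hence $\varepsilon_i=0$ and $b_i>a_i$, so $x_i$ satisfies the clause. Negative clauses are symmetric.

Conversely, take a satisfying assignment. Let $b_i$ lead if $x_i$ is true, and $a_i$ otherwise. Leader and follower go through the values $(1,0),(2,0),(2,1),(3,1),\dots,(m,m-1),(m,m)$. All pairs wait for one another at the checkpoints $(10k-4,10k-5)$, which keeps all differences at most $11$. Between the $k$th checkpoint and the next, only the implications of the $k$th clause matter. If it is positive and satisfied by $x_i$, advance pair $i$ until $b_i=s$. Then bring pairs $i+1,\dots,i-1,i$, in this cyclic order, to the next checkpoint. For a negative clause, go round in the other direction.
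\end{proof}

\paragraph{Locks.}
Call $(s,s')\notin R_j$ \emph{$j$-forbidden} if $|s-s'|\le12$. Counters $j$ and $j+1$ share $625$ \emph{locks}, indexed by the pairs of residues modulo $25$. For each $j$-forbidden pair $(s,s')$, the lock indexed by its residues is \emph{held} by counter $j$ at value $s$, and by counter $j+1$ at value $s'$. If $|s-s'|\le12$, then $s$ and the residue of $s'$ determine $s'$. So at such values, the two counters hold a common lock if and only if $(s,s')\notin R_j$.

\paragraph{The graph $Q$.}
Let $k=626$. For each counter $j$, take a cycle $Z_j=z_j^1\cdots z_j^{2k}$. For $i\in[625]$, the $i$th lock of counters $j$ and $j+1$ is a vertex adjacent to $z_j^{k+i}$ and $z_{j+1}^{i}$. Add the edge $z_j^{2k}z_{j+1}^k$ for each $j<N$, and a vertex $c_0$ adjacent to $z_N^{2k}$ and $z_1^k$. The second half of $Z_j$ and the first half of $Z_{j+1}$, with these $k$ rungs, form the $j$th \emph{ladder}. Finally, attach $d-4$ leaves to each vertex. In the resulting graph $Q$, the cycle vertices have degree $d-1$, while the locks and $c_0$ have degree $d-2$.

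\paragraph{The coloured graph $F$.}
We add to $Q$ the following vertices, coloured by $V(Q)$. None of them is adjacent to $Q$, and each vertex of $Q$ is its own colour.
\begin{itemize}
\item For each $j$, there is a path $W_j$ whose colours go round $Z_j$, from $z_j^1$ to $z_j^{2k}$, in \emph{turns} numbered $0,\dots,2m+2$.
\item For $j<N$, the last vertex of $W_j$ is adjacent to the last vertex of colour $z_{j+1}^k$ on $W_{j+1}$. The last vertex of $W_N$ is adjacent to a new vertex $r$ of colour $c_0$.
\item Whenever counter $j$ holds a lock $c$ at value $s$, there is a \emph{hold vertex} of colour $c$ with two neighbours. Its \emph{closing} neighbour lies in turn $2s+2$ of $W_j$. Its \emph{opening} neighbour lies in turn $2s-1$ of $W_j$ if $s\ge1$, and in turn $0$ of the other counter sharing $c$ if $s=0$. In each of these turns, we use the unique vertex whose colour is adjacent to $c$ in $Q$.
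\end{itemize}
A partial $d$-sequence of $F$ is \emph{successful} if it never mixes colours, and its last contraction forms the part $\{c_0,r\}$ with red degree at most $d-2$.

\begin{claim}\label{cl:coloured}
If $\varphi$ is satisfiable, then $F$ has a successful sequence that ends with the colour classes. If $F$ has a successful sequence, then $\varphi$ is satisfiable.
\end{claim}

\begin{proof}
Let $H_c$ be the part containing $c\in V(Q)$. A vertex outside $Q$ of colour $c$ is \emph{absorbed} if it lies in $H_c$. Once $H_c$ has absorbed a vertex, its red neighbours are the parts $H_{c'}$ with $cc'\in E(Q)$, and the parts containing unabsorbed neighbours of its absorbed vertices. We call the latter parts \emph{pending}. A cycle colour has room for one pending part, and a lock has room for two.

Suppose that a run brings all counters to $m$. We absorb vertices one at a time along the paths, taking each hold vertex just before its opening neighbour. First absorb turn $0$ of every path. When the run increments counter $j$ to $s$, absorb turns $2s-1$ and $2s$ of $W_j$. At the end, absorb the rest of $W_1,\dots,W_N$ in this order, and then $r$. A cycle colour never has more than one pending part. When a hold vertex is absorbed, its lock has none. Indeed, the other counter does not hold this lock at its current value, and no counter holds a lock at two consecutive values. Unabsorbed vertices have degree at most $3$, so the sequence is successful.

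Conversely, take a successful sequence. The paths $W_j$ and $r$ induce a tree, which we root at $r$. The neighbour of $r$ is absorbed before $r$. Suppose that a path vertex $v$ is absorbed before its parent. When $v$ is absorbed, the part of its parent is the only pending one. The other neighbours of $v$ have colours different from that of the parent, so they were absorbed earlier. By induction, each path is absorbed strictly in order, and each hold vertex is absorbed before its neighbours. In particular, two unabsorbed path vertices never share a part.

Give counter $j$ the largest value $s\le m$ such that turn $2s-1$ of $W_j$ is completely absorbed, or $0$ if there is none. Stop when a counter first reaches $m$. Each contraction increments at most one counter, by one. By Claim~\ref{cl:counters}, it suffices to show that this is a run.

At the first violation, two counters hold a common lock $c$ at their current values. These values are not both $0$, so the two corresponding hold vertices $u,u'$ are already absorbed. Their closing neighbours are not. Say that $u$ was absorbed no earlier than $u'$. At that moment, both neighbours of $u$ and the closing neighbour of $u'$ gave three pending parts at $H_c$, a contradiction.
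\end{proof}

The colours will be enforced by a graph in which only one contraction is initially possible.

\begin{claim}\label{cl:gadget}
For every $d\ge4$, there is a graph $X$ on at least $d+4$ vertices, with two special vertices $x_1,x_1'$, such that the following hold.
\begin{enumerate}
\item Exactly $d-1$ vertices distinguish $x_1$ and $x_1'$. At least $d+1$ vertices distinguish any other two vertices.
\item Suppose that $X$ lies, as singletons, in a larger partitioned graph. Suppose that all other parts are homogeneous to $X$, except for one part whose neighbours in $X$ lie in $\{x_1,x_1'\}$. Then $X$ can be contracted into one part, beginning with $x_1,x_1'$, so that its parts keep red degree at most $d$.
\end{enumerate}
\end{claim}

\begin{proof}
For a power of two $p$, let $h_0,\dots,h_{p-1}$ be the rows of a Hadamard matrix of order $p$, and extend this sequence to $\mathbb Z$ by $h_{s+p}=-h_s$. Then $\langle h_s,h_{s'}\rangle\le0$ unless $2p$ divides $s-s'$. Write $d$ as a sum of distinct powers of two, and concatenate the corresponding vectors into $u_s\in\{-1,1\}^d$. Summing over the blocks gives
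\[
\langle u_s,u_{s'}\rangle<|s-s'|\qquad\text{for }s\ne s'.
\]
As functions of $s$, the coordinates are periodic, nonconstant, and pairwise orthogonal over a common period. Some block has order at least $4$. There $h_{-1},h_0,h_1$ are pairwise orthogonal, so they agree in a quarter of the coordinates. After permuting and negating coordinates, we may assume that $u_0=(-1,\dots,-1)$ and $u_{-1}(d)=u_1(d)=-1$.

The vertices of $X$ are $x_i,x_i'$ for $i\in[d]$, the vertices $y_s$ for $|s|\le T$, and $y_*$. Here $T$ is a large constant. We give $y_s$ position $s$, and $y_*$ position $0$. The edges are as follows.
\begin{itemize}
\item Two $y$-vertices are adjacent if their positions have positive sum.
\item The vertex $y_s$ is adjacent to both $x_i$ and $x_i'$ if $u_s(i)=1$.
\item The set $\{x_1,\dots,x_d,y_*\}$ is a clique without the edge $x_1x_{d-1}$.
\item The sequence $x_1'\cdots x_d'y_*$ is a path, and $x_d$ is adjacent to $x_1',\dots,x_{d-2}'$.
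\end{itemize}

Two $y$-vertices in positions $s\le s'$ are distinguished by the other $y$-vertices with positions in $(-s',-s]$. There are exactly $s'-s$ of these, because the interval contains the doubled position $0$ precisely when it contains one of $s,s'$. So distinct $y_s,y_{s'}$ are distinguished by $|s-s'|+d-\langle u_s,u_{s'}\rangle\ge d+1$ vertices. The vertices $y_*$ and $y_s$ are distinguished by $|s|+d-1$ vertices, and by two more if $u_s(d)=-1$. This is again at least $d+1$. For $T$ large, periodicity gives $d+1$ vertices $y_s$ distinguishing a vertex of $P_i=\{x_i,x_i'\}$ from any given vertex outside $P_i$. Finally, the sets $P_i$ are distinguished by the following vertices, which proves item 1.
\[
\begin{array}{c|l|c}
i&\text{distinguishing vertices}&\text{number}\\\hline
1&x_2,\dots,x_{d-2},\ x_2',\ y_*&d-1\\
2,\dots,d-2&x_j\ (j\in[d-1]\setminus\{i\}),\ x_{i-1}',\ x_{i+1}',\ y_*&d+1\\
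d-1&x_2,\dots,x_{d-2},\ x_d,\ x_{d-2}',\ x_d',\ y_*&d+1\\
d&P_1\cup\dots\cup P_{d-1}&2d-2
\end{array}
\]

For item 2, contract $P_1,\dots,P_{d-1}$ in this order. By the table, the newest part has red degree at most $d$, counting the outside part for $P_1$. The earlier parts and the singletons have red degree at most $d-1$. Then contract $P_d$, and grow one part $Y$ in the order $y_*,y_0,y_1,y_{-1},y_2,y_{-2},\dots$. During this phase, red edges involve only the $d$ parts $P_i$, the part $Y$, and the outside part. Only $P_1$ can be a red neighbour of the outside part, and it is anticomplete to $P_{d-1}$. So all red degrees in $X$ are at most $d$. Any further contraction leaves at most $d$ parts in $X$, and we may finish arbitrarily.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pw}]
Take a spanning tree of $Q$ rooted at $c_0$, and give $c_0$ a new parent $*$. We obtain $G$ from $F$ by adding a copy $X_c$ of $X$ for each $c\in V(Q)\cup\{*\}$. For $c\in V(Q)$, we make $X_c$ complete to the colour class of $c$, and make its vertex $x_1$ complete to the copy of the parent of $c$. In $X_*$, we join $x_1$ to $r$ and $x_1'$ to $c_0$.

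Suppose that $G$ has a $d$-sequence. Let $\tau$ be the first time at which two vertices of the same copy of $X$ share a part. Up to and including time $\tau$, no part mixes two colours of $F$, or contains vertices of both $F$ and $X_*$. Indeed, such a part would be distinguished by all but at most one vertex of some $X_c$, and would be formed with red degree at least $|X|-3>d$.

By Claim~\ref{cl:gadget}, the two vertices that meet at time $\tau$ are the special vertices of their copy. This copy is $X_*$, since otherwise the whole parent copy distinguishes them. They are distinguished by $d-1$ vertices of $X_*$ and by $r$ and $c_0$. Hence $r$ and $c_0$ were put in one part earlier. When that happened, the parts of $x_1$ and $x_1'$ were two red neighbours disjoint from $F$. The restriction to $F$ up to that moment is therefore successful, and $\varphi$ is satisfiable by Claim~\ref{cl:coloured}.

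Conversely, suppose that $\varphi$ is satisfiable, and follow the sequence of Claim~\ref{cl:coloured}. The copies of $X$ cause no red edge until the last contraction, where they cause two at $\{c_0,r\}$. Use Claim~\ref{cl:gadget} to contract each copy, parents before children. A contracted copy gains only one red edge per child. Afterwards, every part has at most $d$ adjacent parts, red or not.

Next contract each $X_c$ with the colour class of $c$, children before parents. The new part is adjacent only to the parts of the neighbours of $c$ in $Q$ and to the parent copy, so to at most $d$ parts. After adding $X_*$ to the part of $c_0$, all adjacencies follow $Q$. Contract the leaves of $Q$ into their neighbours, then each rung, then the rungs of each ladder in order, and finally the ladders in order. Once the leaves are gone, each set formed is left by at most $4\le d$ edges of $Q$. Hence $\tww(G)\le d$.

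It remains to bound the pathwidth. Let $V_j$ consist of the $j$th ladder with its leaves, their copies of $X$, the first and last turns of $W_j$, and the hold vertices of counter $j$ for value $0$. Add $r$ and $X_*$ to $V_N$, and put $V_0=V_N$. These sets have size bounded in terms of $d$, and edges between them join only cyclically consecutive sets.

Let $U_j$ consist of the remaining path and hold vertices of counter $j$. All its outside neighbours lie in $V_{j-1}\cup V_j$. A window of four consecutive turns, with the hold vertices adjacent to them, gives a path decomposition of $G[U_j]$ of constant width. Add $V_0\cup V_{j-1}\cup V_j$ to all its bags, and concatenate these decompositions for $j=1,\dots,N$. This is a path decomposition of $G$ whose width depends only on $d$.
\end{proof}

\section{Conclusion}

Together with \cite{kernels}, Theorem~\ref{thm:two} shows that, unless $\mathrm{P}=\mathrm{NP}$, twin-width at most $d$ can be tested in polynomial time exactly when $d\le1$. Its graphs are dense, and we do not know the complexity of the cases $d=2$ and $d=3$ on graphs of bounded treewidth.

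The constant in Theorem~\ref{thm:pw} is large, and it would be interesting to find the least treewidth at which computing twin-width becomes hard. The bicliques that enforce the colours also make the construction non-planar, so it does not settle the complexity of twin-width on planar graphs.

\begin{thebibliography}{99}

\bibitem{one} J.~Ahn, H.~Jacob, N.~K\"ohler, C.~Paul, A.~Reinald, and S.~Wiederrecht. Twin-width one. In \emph{STACS}, 2025.

\bibitem{BGR} J.~Balab\'an, R.~Ganian, and M.~Rocton. Computing twin-width parameterized by the feedback edge number. In \emph{STACS}, 2024.

\bibitem{BBD} P.~Berg\'e, \'E.~Bonnet, and H.~D\'epr\'es. Deciding twin-width at most 4 is NP-complete. In \emph{ICALP}, 2022. arXiv:2112.08953.

\bibitem{sparse} B.~Bergougnoux, J.~Gajarsk\'y, G.~Gu\'spiel, P.~Hlin\v{e}n\'y, F.~Pokr\'yvka, and M.~Soko{\l}owski. Sparse graphs of twin-width 2 have bounded tree-width. In \emph{ISAAC}, 2023. arXiv:2307.01732.

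\bibitem{BC} \'E.~Bonnet and Y.~Chang. Graphs of twin-width at most 2 have bounded mim-width. arXiv:2611.39623, 2026.

\bibitem{BD} \'E.~Bonnet and H.~D\'epr\'es. Twin-width can be exponential in treewidth. arXiv:2204.07670, 2022.

\bibitem{kernels} \'E.~Bonnet, E.~J.~Kim, A.~Reinald, S.~Thomass\'e, and R.~Watrigant. Twin-width and polynomial kernels. \emph{Algorithmica}, 84, 2022.

\bibitem{tww1} \'E.~Bonnet, E.~J.~Kim, S.~Thomass\'e, and R.~Watrigant. Twin-width I: tractable FO model checking. \emph{J.~ACM}, 69(1), 2022.

\bibitem{GR} R.~Ganian and M.~Rocton. Computing twin-width via treedepth and vertex integrity. arXiv:2606.20331, 2026.

\bibitem{GJ} M.~R.~Garey and D.~S.~Johnson. \emph{Computers and Intractability}. Freeman, 1979.

\bibitem{Gold} E.~M.~Gold. Deadlock prediction: easy and difficult cases. \emph{SIAM J.~Comput.}, 7(3), 1978.

\bibitem{HJ} P.~Hlin\v{e}n\'y and J.~Jedelsk\'y. Twin-width of planar graphs is at most 8, and at most 6 when bipartite planar. In \emph{ICALP}, 2023.

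\bibitem{JP} H.~Jacob and M.~Pilipczuk. Bounding twin-width for bounded-treewidth graphs, planar graphs, and bipartite graphs. arXiv:2201.09749, 2022.

\bibitem{KL} D.~Kr\'al' and A.~Lamaison. Planar graph with twin-width seven. arXiv:2209.11537, 2022.

\end{thebibliography}

\end{document}
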